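# Linear cost and exact posterior sampling of Gaussian Matérn fields in any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact inference at linear cost for Gaussian processes with Matérn covariance has been available only on the line and for half-integer smoothness. We show that outside this case approximation is unavoidable for the posterior mean and the likelihood, but not for posterior sampling. For every smoothness and dimension, we construct an algorithm that takes noisy observations at scattered locations in a bounded domain and returns a draw with exactly the posterior distribution. For $n$ quasi-uniform or randomly placed locations and data of bounded mean square, its expected cost, including all setup, is $O(n)$. In the same model of computation, and for almost every set of locations, evaluating the posterior mean or the likelihood exactly takes at least $\binom n2-2$ operations, except in the classical Markov case. The same argument rules out exact sparse Gaussian Markov representations.

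## 1. Introduction

The Matérn family (Matérn, 1960) provides the default Gaussian process prior in spatial statistics (Stein, 1999) and in much of machine learning. A centered Gaussian field $u$ on $\mathbb R^d$ belongs to this family if

$$
\operatorname{Cov}(u(x),u(x'))=\varrho(|x-x'|),\qquad \varrho(h)=\frac{\sigma^2}{2^{\nu-1}\Gamma(\nu)}(\kappa h)^\nu K_\nu(\kappa h), \tag{1}
$$

where $\nu,\kappa,\sigma>0$ and $K_\nu$ is the modified Bessel function of the second kind. With $\alpha=\nu+d/2$, the spectral density $f$ is proportional to $(\kappa^2+|\omega|^2)^{-\alpha}$.

Working with $u$ at $n$ locations through a Cholesky factor takes $O(n^3)$ operations. Two exact shortcuts are classical. If $d=1$ and $\alpha\in\mathbb N$, the process is Markov and all standard tasks have linear cost (Hartikainen and Särkkä, 2010; Chen et al., 2022). On regular grids, circulant embedding gives exact draws from the prior through the fast Fourier transform (Wood and Chan, 1994; Dietrich and Newsam, 1997).

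The generally applicable fast methods are approximate. On intervals, Bolin, Mehandiratta and Simas (2024) replace $u$ by a sum of Markov processes. At order $m$ the cost is $O(nm^3)$ and the covariance error is $O(\exp(-2\pi\sqrt{\{\alpha\}m}))$, where $\{\alpha\}$ is the fractional part of $\alpha$. Their starting point is the lack of a general exact method with linear cost, and they do not expect their construction to be sparse for non-separable models with $d\ge2$. In the plane, the SPDE approach (Lindgren et al., 2011) costs $O(n^{3/2})$ on a mesh of size $n$. Sparse Cholesky methods reach accuracy $\varepsilon$ at cost $O(n\log^{2d}(n/\varepsilon))$, which has been proved for integer $\alpha$, homogeneous locations and fields with boundary conditions (Schäfer et al., 2021; Kang et al., 2024). Further approximations are studied by Ambikasaran et al. (2016), Greengard et al. (2022), Arora and Geoga (2026) and Kassi et al. (2026).

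In this work, we determine which tasks can be done exactly at linear cost. Theorem 1 shows that posterior sampling is one of them, for all $\nu$ and $d$. The output has no approximation error, and the expected cost has no logarithmic factor for the usual designs. Theorem 2 shows that the posterior mean and the likelihood have quadratic cost unless $d=1$ and $\alpha\in\mathbb N$. An exact draw from the posterior is therefore cheaper than its exact mean by a factor of order $n$.

The sampler builds on several known ideas. The layered multishift coupler, which Wilson (2000) applied to perfect sampling of Gaussian Markov fields, produces an exact Gaussian variable from a rough value of its mean. We refine that value only when necessary, as in the series method of Devroye (1986). The guaranteed error bounds that this requires resemble those of $\varepsilon$-strong simulation (Chen et al., 2019), and we obtain them by the top-down construction of Maddison et al. (2014). The data enter through the scheme of Leimkuhler and Matthews (2013), which is known to have no stationary bias for Gaussian targets. Its starting value is removed in the spirit of Propp and Wilson (1996). Two ingredients are new. The first is an exact representation of the Matérn field in a multiresolution spline basis, of the kind that Nychka et al. (2015) use for approximation, in which every coefficient can be sampled at constant expected cost. The second is a splitting of the likelihood for which a bounded number of steps suffices.

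Section 2 states the two theorems. Section 3 gives the representation, Section 4 adds the data, and Section 5 discusses limitations. The algorithm is analyzed in Appendix A, and the remaining proofs are in Appendix B.

## 2. The cost of exact inference

Let $x_1,\dots,x_n\in[0,1)^d$, $n\ge2$, be distinct sites. Any bounded domain reduces to this case by scaling. Put $\mathbf u=(u(x_1),\dots,u(x_n))^\top$ and $\mathbf C=\operatorname{Cov}(\mathbf u)$. We observe

$$
y_i=u(x_i)+e_i,\qquad i\in\mathcal I\subseteq\{1,\dots,n\},
$$

with independent errors $e_i\sim\mathcal N(0,\sigma_e^2)$, $\sigma_e>0$. The remaining sites are prediction locations.

Real numbers are stored exactly, which is also the sense in which Cholesky factorization and circulant embedding are exact. Each of the following counts as one operation: loading a number, an arithmetic operation, a comparison, a floor, an evaluation of $\sqrt{\cdot}$, $\exp$, $\log$, $\sin$ or $\cos$, and drawing a uniform random number. A program may contain finitely many constants that depend on $d,\nu,\kappa,\sigma,\sigma_e$.

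Let $\delta_i$ be the distance from $x_i$ to the nearest other site, and define

$$
N_X=n+\sum_{i=1}^n\log_2^+\bigl(n^{-1/d}/\delta_i\bigr).
$$

**Theorem 1.** *Fix $d\ge1$ and $\nu,\kappa,\sigma,\sigma_e>0$. There is an algorithm which, for all distinct sites, all $\mathcal I$ and all $y\in\mathbb R^{\mathcal I}$, stops almost surely and returns a vector whose distribution is exactly that of $\mathbf u$ given $y$. Its expected number of operations, including setup, is $O(N_X+\|y\|^2)$.*

For quasi-uniform sites, $N_X=O(n)$. For independent sites with a bounded density, $P(\delta_i<tn^{-1/d})\le Ct^d$, so $\mathbb EN_X=O(n)$. For any design whose separation is at least a fixed power of $1/n$, $N_X=O(n\log n)$. Also, $\mathbb E\|y\|^2=O(n)$ under the model and under any bounded regression function. The case $\mathcal I=\emptyset$ gives draws from the prior.

**Theorem 2.** *Suppose that $d\ge2$ or $\alpha\notin\mathbb N$, and let all sites be observed. The following hold for Lebesgue almost every $(x_1,\dots,x_n)$.*

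*(a) If $\mathbf C=\mathbf A\mathbf Q^{-1}\mathbf A^\top$, with $\mathbf Q$ of any size, then $\mathbf A$ and $\mathbf Q$ together have at least $\binom n2-1$ nonzero entries.*

*(b) Suppose that a program returns, for every $y$ and with probability one, the exact posterior mean $\mathbb E(\mathbf u\mid y)$ or the exact log-likelihood. Then, for almost every $y$, it almost surely performs at least $\binom n2-2$ operations. This remains true if it is given a table of arbitrary real numbers precomputed from the sites and the parameters.*

In the excluded case, linear cost is attained by the Markov methods cited above, so the condition is sharp. The proof uses the transcendence degree method of algebraic complexity theory (Bürgisser et al., 1997, Chapter 5).

## 3. Exact multiresolution representation

The construction has one tuning parameter, a large integer $q$, which is fixed at the very end. It affects the cost but not the distribution of the output. Put $s=q+\lceil2\alpha\rceil$ and $p=2s+3$. We use the following conventions.

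- Constants $C$, and those hidden in $O(\cdot)$ and $\asymp$, may depend on $q$, $d$ and the model parameters. For matrices, $\asymp$ refers to the positive semidefinite order.
- The letter $\theta$ denotes an exponent that may change from line to line and tends to $0$ as $q\to\infty$.
- $N$ is a number with $N\asymp N_X+\|y\|^2$ and $N\ge n+\|y\|^2$, which exceeds a sufficiently large constant.

Let $B$ be the tensor product cardinal B-spline of order $p$. The function $B_{\ell,k}(x)=B(2^\ell x-k)$ vanishes outside $S_{\ell,k}=2^{-\ell}(k+[0,p)^d)$. A dyadic cube of side $2^{-\ell}$ is said to have level $\ell$.

The first step shows that the Matérn field contains a multiresolution spline model as an independent summand.

**Proposition 3.** *There are $\tau>0$ and functions $\phi_{\ell,j}$, for $\ell\ge0$ and $j\in\mathbb N_0^d\cup\{*\}$, with $\phi_{\ell,0}=\tau B$, such that*

$$
u(x)=\sum_{\ell\ge0}\sum_{k\in\mathbb Z^d}\sum_j\xi_{\ell,k,j}\,2^{-\nu\ell}\phi_{\ell,j}(2^\ell x-k) \tag{2}
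$$

*has covariance (1) when the $\xi_{\ell,k,j}$ are independent standard Gaussian. With $|*|=0$,*

$$
|\partial^\beta\phi_{\ell,j}(z)|\le C(1+|z|)^{-s}(1+|j|)^{-s},\qquad|\beta|\le s. \tag{3}
$$

*For $\rho\ge\max(2,|j|)$, the value $\phi_{\ell,j}(z)$ can be computed to within $C\rho^{-s}$ in $O(\rho^{d+2})$ operations.*

Next we pass to finitely many coefficients. Let $\ell_*=\lceil d^{-1}\log_2N\rceil$, and let $\ell_i$ be the least $\ell\ge\ell_*$ such that

$$
\bigl|\lfloor2^\ell x_i\rfloor-\lfloor2^\ell x_{i'}\rfloor\bigr|_\infty>p\qquad\text{for all }i'\ne i. \tag{4}
$$

For each pair of sites, this inequality persists at all finer levels once it holds. Hence, for $\ell\ge\ell_i$, a set $S_{\ell,k}$ containing $x_i$ contains no other site.

Let $\Lambda_s$ be the set of pairs $(\ell,k)$ such that $S_{\ell,k}$ contains a site $x_i$ with $\ell<\ell_i$. Put $\Lambda=\Lambda_s\cup\{1,\dots,n\}$, and define $\Psi:\mathbb R^\Lambda\to\mathbb R^n$ by

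$$
(\Psi c)_i=\sum_{(\ell,k)\in\Lambda_s}2^{-\nu\ell}B_{\ell,k}(x_i)\,c_{\ell,k}+2^{-\nu\ell_i}c_i .
$$

**Proposition 4.** *We have $|\Lambda|=O(N)$. The set $\Lambda$ can be built, and $\Psi$ and $\Psi^\top$ applied exactly, in $O(N)$ operations. Moreover,*

$$
\mathbf u=\Psi c,\qquad c=DZ+A\xi, \tag{5}
$$

*where the entries of $Z\in\mathbb R^\Lambda$ and of the infinite sequence $\xi$ are independent standard Gaussian, and $D$ is an explicit diagonal matrix with entries in $[\tau p^{-d/2},\tau]$. With $\Sigma=\operatorname{Cov}(c)=D^2+AA^\top$, the following hold for all $\lambda\in\Lambda$ and $\varepsilon\in(0,1]$.*

*(a) $\Sigma\asymp I$.*

*(b) A sparse vector within $\ell^1$ distance $\varepsilon$ of row $\lambda$ of $\Sigma$ can be computed in $O(\varepsilon^{-\theta})$ operations.*

*(c) The sequence $\xi$ can be generated on demand in the following sense. In $O(N)$ operations one obtains random numbers $\Gamma_\lambda\ge\max(1,|(A\xi)_\lambda|)$ with $P(\Gamma_\lambda>t)\le Ce^{-t/C}$. After that, $(A\xi)_\lambda$ can be computed with guaranteed error at most $\varepsilon\Gamma_\lambda$ in $O(\varepsilon^{-\theta})$ operations.*

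Each entry of $A\xi$ is an infinite sum. The term $DZ$ makes it unnecessary to evaluate this sum exactly, by the Gaussian case of the coupler of Wilson (2000).

**Lemma 5.** *Let $L$ be the length of a standard Gaussian vector in $\mathbb R^3$, let $U$ be independent and uniform on $[0,1]$, and let $\varsigma>0$. Define the random step function*

$$
\mathcal W(z)=2\varsigma L\Bigl(\Bigl\lfloor\frac{z}{2\varsigma L}+U\Bigr\rfloor-U+\frac12\Bigr). \tag{6}
$$

*For every $z\in\mathbb R$, we have $\mathcal W(z)\sim\mathcal N(z,\varsigma^2)$ and $|\mathcal W(z)-z|\le\varsigma L$. The probability that $\mathcal W$ has a jump within distance $\varepsilon$ of $z$ is at most $\varepsilon/\varsigma$.*

This already proves Theorem 1 when there are no data. Set $c_\lambda=\mathcal W_\lambda((A\xi)_\lambda)$, using independent couplers with $\varsigma=D_{\lambda\lambda}$. Apply Proposition 4(c) with $\varepsilon=1,\frac12,\frac14,\dots$ until $\mathcal W_\lambda$ is constant on the resulting interval, at which point $c_\lambda$ is known exactly. The accuracy $2^{-r}$ is needed with probability $O(2^{-r})$ and costs $O(2^{\theta r})$. For $\theta<1$, each coefficient therefore has bounded expected cost.

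## 4. Linear cost posterior sampling

After rescaling, we may take $\sigma_e=1$. Let $F$ consist of the rows of $\Psi$ in $\mathcal I$. The posterior of $c$ is $\mathcal N(\bar c,V)$, where

$$
V=(\Sigma^{-1}+F^\top F)^{-1},\qquad \bar c=VF^\top y .
$$

Correcting a prior draw by kriging would require a linear solve to high accuracy in all $O(N)$ coordinates. We avoid this by separating the few coefficients that the data constrain strongly from the many that they barely affect. Put

$$
\gamma=\nu/d,\qquad J=N^{(d+\nu)/(d+2\nu)} .
$$

Let $n_{\ell,k}$ be the number of observed sites in $S_{\ell,k}$. Call $(\ell,k)$ *coarse* if

$$
2^{-2\nu\ell}n_{\ell,k}>N^{-\gamma}. \tag{7}
$$

All other elements of $\Lambda$ are *fine*. Write $c=c_{\rm c}+c_{\rm f}$ for the corresponding splitting of a vector, and $F=F_{\rm c}+F_{\rm f}$ for the splitting of the columns of $F$.

**Proposition 6.**

*(a) There are $O(J)$ coarse pairs, all of them in $\Lambda_s$, and $\|F_{\rm f}\|^2\le CN^{-\gamma}\log N$.*

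*(b) In $O(N)$ operations one can compute a matrix $H$ with $O(J)$ rows, $O(J\log N)$ nonzero entries and zero fine columns, such that $H^\top H=F_{\rm c}^\top F_{\rm c}$.*

*(c) There is a linear map $R$ from coarse to fine vectors, applicable in $O(N)$ operations, such that $\Psi Rc_{\rm c}=\Psi c_{\rm c}$ and $\|Rc_{\rm c}\|_\infty\le CN^{(1+\gamma)/2}\|c_{\rm c}\|_\infty$.*

The coarse problem can be solved to high accuracy at sublinear cost.

**Proposition 7.** *Let $G=I+H\Sigma H^\top$, and fix an exponent $C_1$ that does not depend on $q$. Given $H$, the vector $G^{-1}z$ can be computed to within $N^{-C_1}\|z\|$ in $O(JN^\theta)$ operations.*

The rest of the likelihood is handled by a recursion. Define

$$
M=(\Sigma^{-1}+H^\top H)^{-1},\qquad E=F^\top F-F_{\rm c}^\top F_{\rm c},\qquad T=ME .
$$

Starting from $h_0=0$, and with independent $\eta_t\sim\mathcal N(0,M/2)$, let

$$
c_t=h_{t-1}+\eta_t,\qquad h_t=\eta_t+M(F^\top y-Ec_t),\qquad t=1,2,\dots \tag{8}
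$$

This is the Leimkuhler–Matthews scheme with preconditioner $M$ and unit step size.

**Proposition 8.** *We have $\|T^t\|\le CN^{1/2-t\gamma/3}$ and $V-M/2\succeq M/4$. For each fixed $t$, $\mathbb E\|y-Fc_t\|^2=O(N)$. If $\bar h\sim\mathcal N(\bar c,V-M/2)$ is independent of the $\eta_t$, then for every $m\ge0$,*

$$
h_m+(-T)^m\bar h+\eta_{m+1}\sim\mathcal N(\bar c,V). \tag{9}
$$

Computing $\bar h$ is as hard as the original problem. For a suitable constant $m$, however, the term $(-T)^m\bar h$ is so small that it almost never changes the value of any coupler. The algorithm certifies this when it can, and computes $\bar h$ by dense linear algebra when it cannot. Appendix A gives the details.

## 5. Discussion

At linear cost, approximations such as that of Bolin, Mehandiratta and Simas (2024) are necessary for evaluating the kriging predictor or the likelihood, and for obtaining sparse precision matrices. Simulation-based inference does not need them. From $k$ exact draws, one obtains unbiased estimates of posterior means, variances and the coverage probabilities of joint bands, with Monte Carlo error of order $k^{-1/2}$ and no other error.

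The proof of Theorem 1 uses only that $f$ is even and can be evaluated in $O(1)$ operations, that $f\asymp(1+|\omega|)^{-2\alpha}$, and that $|\partial^\beta f|\le C_\beta(1+|\omega|)^{-2\alpha-|\beta|}$. It therefore also covers geometrically anisotropic Matérn fields.

Theorem 1 is a statement about complexity in exact arithmetic. Its constants are large, since the proof uses splines of high order, and we have not implemented the algorithm. The domain and the parameters are fixed, and the noise is positive. Conditioning on noise-free data, bounds that are uniform over growing domains, and exact sampling of the covariance parameters at linear cost are not addressed here.

## Appendix A. The algorithm and proof of Theorem 1

We first define an ideal algorithm whose output has the right distribution and is determined by $O(N)$ integers. We then show how to find these integers.

### The ideal algorithm

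Let $m$ be the least integer with $m\gamma/3\ge24+\gamma$. It does not depend on $q$. Since $\eta_t=c_t-h_{t-1}$, we can write $h_t=a_t+Mb_t$, where $a_0=b_0=0$ and

$$
a_t=c_t-a_{t-1},\qquad b_t=F^\top y-Ec_t-b_{t-1}. \tag{10}
$$

Step $t$ must draw from $\mathcal N(a+Mb,M/2)$, with $(a,b)=(a_{t-1},b_{t-1})$. Using fresh standard Gaussian $Z$, $\xi$ and $e$, set

$$
g=\frac{DZ+A\xi}{\sqrt2},\qquad v=G^{-1}\Bigl(H(g+\Sigma b)+\frac e{\sqrt2}\Bigr),\qquad c=a+g+\Sigma(b-H^\top v). \tag{11}
$$

This is conditioning by kriging (Journel and Huijbregts, 1978). The identities $I-\Sigma H^\top G^{-1}H=M\Sigma^{-1}$ and $\Sigma H^\top G^{-1}=MH^\top$ give

$$
c=a+Mb+M\bigl(\Sigma^{-1}g-H^\top e/\sqrt2\bigr),
$$

which has the required distribution.

Since $H$ has zero fine columns, neither $v$ nor $c_{\rm c}$ depends on $Z_{\rm f}$. For fine $\lambda$, we therefore have $c_\lambda=z_\lambda+D_{\lambda\lambda}Z_\lambda/\sqrt2$, where

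$$
z_\lambda=a_\lambda+(A\xi)_\lambda/\sqrt2+\bigl(\Sigma(b-H^\top v)\bigr)_\lambda \tag{12}
$$

does not depend on $Z_{\rm f}$. We draw $Z_{\rm c}$ and $e$ directly. For fine $\lambda$ we set $c_\lambda=\mathcal W_\lambda(z_\lambda)$, using a fresh coupler with $\varsigma=D_{\lambda\lambda}/\sqrt2$. By Lemma 5, the vector $Z_{\rm f}$ defined in this way is standard Gaussian conditionally on the earlier steps and on $Z_{\rm c}$, $\xi$ and $e$.

The last step, $t=m+1$, has two changes. First, we add $(-T)^m\bar h$ to $a$. Here $\bar h$ is $\bar c$ plus the Cholesky factor of $V-M/2$ applied to a fresh standard Gaussian vector $\zeta$. Second, we add $(Rc_{\rm c})_\lambda$ to $z_\lambda$, so that the couplers return $\hat c=c_{\rm f}+Rc_{\rm c}$. The output is $\Psi\hat c=\Psi c$. By (9), it has exactly the posterior distribution of $\mathbf u$.

If the floors in (6) are known, the output is obtained exactly in $O(N)$ operations. It remains to find the floors.

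### Stability

At the start we draw, for all steps, the couplers, the vectors $Z_{\rm c}$, $e$ and $\zeta$, and the bounds $\Gamma_\lambda$. This costs $O(N)$. No random input is ever redrawn. Let $\Theta$ be the largest absolute value among all these entries, bounds and lengths $L$. Then $P(\Theta>t)\le CNe^{-t/C}$.

The ideal algorithm consists of $O(m)$ matrix operations. All finite matrices involved have norm at most $CN^{1+\gamma}$, because $\|F\|^2\le\operatorname{tr}FF^\top\le Cn$. Those that are inverted or factorized have their eigenvalues in $[1/(CN),CN]$. Hence there is an exponent $C_0$, independent of $q$, with the following property.

> (S) Suppose that the floors of the earlier steps are correct. Errors of size $\varepsilon'\le N^{-C_0}$ in the rows of $\Sigma$ and in the numbers $(A\xi)_\lambda/\Gamma_\lambda$, together with relative errors $\varepsilon'$ in the solves with $G$, change $a$, $b$, $v$, $c_{\rm c}$ and each $z_\lambda$ by at most $\varepsilon'\Theta N^{C_0}$.

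A *pass at accuracy $\varepsilon$* goes through the steps in order and encloses each $z_\lambda$ in an interval. It accepts a floor if $\mathcal W_\lambda$ is constant on the interval. It fails if an interval of half-width at most $\varepsilon$ still contains a jump. Accepted floors are correct. A pass can therefore fail only if one of the $O(N)$ ideal values $z_\lambda$ is within $2\varepsilon$ of a jump. Each coupler is independent of its own argument, so Lemma 5 bounds the probability of this event by

$$
CN\varepsilon. \tag{13}
$$

### The fast pass

If $\Theta\le N$, we run one pass at accuracy $\varepsilon_0=N^{-20}$, without computing $\bar h$. We have $\|\bar c\|\le C\|y\|$, since $\|V^{1/2}F^\top\|\le1$ and $V\preceq\Sigma$. Thus $\|\bar h\|\le CN^{3/2}$. By Propositions 6(c) and 8, omitting $\bar h$ changes each $z_\lambda$ of the last step by at most

$$
CN^{2+(1+\gamma)/2-m\gamma/3}\le\varepsilon_0/4 .
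$$

Each step is carried out as follows. Items 1–3 use the working accuracy $\varepsilon'=N^{-C_0-22}$.

1. Compute the coarse entries of $g+\Sigma b$ by Proposition 4(b,c), then $v$ by Proposition 7, and then $c_{\rm c}$ by Proposition 4(b,c). This costs $O(JN^\theta)$.

2. Split the computed vector $b-H^\top v$ as $b'+b''$, where $b'$ contains the fine entries of absolute value at most $1$.

3. Compute $\Sigma b''$ column by column, using Proposition 4(b) and the symmetry of $\Sigma$. Each nonzero entry of $b''$ costs $O(N^\theta)$. In the last step, also compute $Rc_{\rm c}$.

4. For each fine $\lambda$, evaluate the two remaining terms of (12), namely $(A\xi)_\lambda/\sqrt2$ and $(\Sigma b')_\lambda$, by Proposition 4(b,c) with $\varepsilon=2^{-r}$, $r=0,1,\dots$. Since $\|b'\|_\infty\le1$, property (S) shows that this gives $z_\lambda$ to within $2\Gamma_\lambda2^{-r}+\varepsilon_0/2$. Stop when the floor is determined. Declare failure if it is still undetermined when $2\Gamma_\lambda2^{-r}\le\varepsilon_0/2$.

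5. Update $a$ and $b$ by (10). Products with $F$, $F_{\rm c}$ and their transposes cost $O(N)$.

To bound the cost of item 3, note that the fine part of $F^\top y-Ec_t$ is $F_{\rm f}^\top(y-Fc_t)$. By (10) and Propositions 6(a) and 8, the ideal vectors satisfy

$$
\mathbb E\|(b_t)_{\rm f}\|^2\le CN^{1-\gamma}\log N=O(J).
$$

A fine entry of $b''$ is nonzero only if the ideal entry exceeds $1/2$ in absolute value. So $b''$ has $O(J)$ nonzero entries in expectation, and item 3 has expected cost $O(N+JN^\theta)$.

In item 4, stage $r+1$ is reached only if the ideal $z_\lambda$ is within $8\Gamma_\lambda2^{-r}$ of a jump. The coupler is independent of $(z_\lambda,\Gamma_\lambda)$, so this has probability $O(2^{-r})$. The stage costs $O(2^{\theta r})$. Each fine coordinate therefore has bounded expected cost.

The fast pass thus has expected cost $O(N+JN^\theta)$.

### The slow passes

If $\Theta>N$ or the fast pass fails, we run passes at accuracies $\varepsilon_r=2^{-r}\varepsilon_0$, $r=1,2,\dots$, until one succeeds. These passes compute all rows of $\Sigma$ and all entries of $A\xi$ with $\varepsilon'=\varepsilon_r/(\Theta N^{C_0})$. Everything else, including $\bar h$, is computed by dense linear algebra. Pass $r$ costs $O(N^3(\Theta N/\varepsilon_r)^\theta)$. By (13) and the tail bound for $\Theta$, it is run with probability $O(N\varepsilon_r)$. In particular, the algorithm stops almost surely.

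We now fix $q$ so large that all the exponents $\theta$ above satisfy $\theta\le1/4$ and $JN^\theta\le N$. This is possible because $m$ and $C_0$ do not depend on $q$. By the Cauchy–Schwarz inequality, the slow passes have total expected cost at most

$$
C\sum_{r\ge1}(N\varepsilon_r)^{1/2}N^4\varepsilon_r^{-1/4}\le CN^{9/2}\varepsilon_0^{1/4}=O(1).
$$

The total expected cost is $O(N)$, which proves Theorem 1. ∎

## Appendix B. Collected proofs

### Proof of Theorem 2

We first show that, for almost all sites, the off-diagonal entries of $\mathbf C$ generate a field of transcendence degree at least $\binom n2-1$ over $\mathbb Q$.

These entries are analytic functions on the set of configurations of distinct points in $\mathbb R^d$. A nonzero analytic function on a connected open set vanishes only on a null set, and there are countably many polynomials with rational coefficients. So it suffices to find, in each connected component, one ray $\{tx:t>0\}$ along which $\binom n2-1$ entries are algebraically independent functions of $t$. Write $h_{ij}=|x_i-x_j|$.

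*The case $d\ge2$.* There is only one component. A nontrivial rational combination of the functions $h_{ij}$ is not identically zero, because it fails to be differentiable where just one of the pairs that it involves collides. Hence we can choose $x$ so that the $h_{ij}$ are linearly independent over $\mathbb Q$. As $t\to\infty$, $\varrho(th)$ is asymptotic to a positive multiple of $t^{\nu-1/2}e^{-\kappa ht}$. Distinct monomials in the $\varrho(th_{ij})$ therefore have distinct exponential rates, and no nonzero polynomial in them vanishes identically.

*The case $d=1$ and $\nu+1/2\notin\mathbb Z$.* In each component, choose $x$ with distinct $h_{ij}$. We use the following theorem of Siegel (1929), in the form given by Kolchin (1968).

> If $\nu+1/2\notin\mathbb Z$ and $z_1,\dots,z_r$ are nonzero complex numbers with distinct squares, then the $3r$ Bessel functions $J_\nu(z_kt)$, $Y_\nu(z_kt)$, $J'_\nu(z_kt)$ are algebraically independent over $\mathbb C(t)$.

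Since $K_\nu(z)$ is a constant multiple of $J_\nu(\mathrm iz)+\mathrm iY_\nu(\mathrm iz)$, the functions $K_\nu(\kappa h_{ij}t)$ are algebraically independent. They lie in the field generated over $\mathbb C$ by $t^\nu$ and the $\varrho(th_{ij})$. Hence at least $\binom n2-1$ of the latter are algebraically independent.

Part (a) follows, because the entries of $\mathbf A\mathbf Q^{-1}\mathbf A^\top$ lie in the field generated by the nonzero entries of $\mathbf A$ and $\mathbf Q$.

For (b), fix the random numbers used by the program. By Fubini's theorem, for almost every such choice the program is correct for almost every $y$. Describe a run by its instructions, addresses, outcomes of comparisons and values of floors. There are countably many runs. So almost every $y_0$ is a density point of a set $\mathcal Y$ of inputs that share one run. Let $r$ be the length of that run.

Replace the floors by their integer values. By induction over the instructions, for almost every such $y_0$, each computed number agrees on $\mathcal Y$ near $y_0$ with a function that is analytic near $y_0$. Only a square root of zero needs comment: unless $y_0$ lies in a null set, its argument then vanishes identically near $y_0$.

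Let $\mathbb F$ be the algebraic closure of the field generated by the numbers loaded or computed at $y_0$. Its transcendence degree is at most $r$. The derivatives of each permitted function are algebraic in its argument and its value. By the chain rule, all partial derivatives at $y_0$ of all these analytic functions lie in $\mathbb F$.

The analytic function giving the output agrees with the correct answer on a set of positive measure, and hence near $y_0$. The Hessian of the log-likelihood is $-(\mathbf C+\sigma_e^2I)^{-1}$, and the Jacobian of the posterior mean is $I-(\sigma_e^{-2}\mathbf C+I)^{-1}$. In either case, the entries of $\mathbf C$ lie in $\mathbb F(\sigma_e)$. Thus $r+1\ge\binom n2-1$. ∎

### Proof of Proposition 3

Normalize $f$ so that $\varrho(|h|)=(2\pi)^{-d}\int e^{\mathrm i\omega\cdot h}f(\omega)\,d\omega$. Let $\tilde B$ be the tensor product B-spline of order $p-1$, which is of class $C^{2s}$. Let $\pi_j$, $j\in\mathbb N_0^d$, be the orthonormal Legendre polynomials on $[0,1]^d$. Define

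$$
\phi_{\ell,j}(z)=\tau\int_{[0,1]^d}\tilde B(z-t)\pi_j(t)\,dt .
$$

Then $\phi_{\ell,0}=\tau B$, and all these functions are supported in $[0,p]^d$. For $|\beta|\le s$, the function $\partial^\beta\tilde B$ is of class $C^s$. Jackson's theorem, applied in the variable in which $\pi_j$ has the highest degree, gives (3).

Parseval's identity on each unit cube gives

$$
\sum_{k}\sum_{j\in\mathbb N_0^d}\phi_{\ell,j}(z-k)\phi_{\ell,j}(z'-k)=\tau^2\int_{\mathbb R^d}\tilde B(z-t)\tilde B(z'-t)\,dt .
$$

So the terms of (2) with $j\neq*$ form a stationary field with spectral density $\tau^2f_1$, where

$$
f_1(\omega)=\sum_{\ell\ge0}2^{-2\alpha\ell}\,|\widehat{\tilde B}(2^{-\ell}\omega)|^2 .
$$

The function $|\widehat{\tilde B}|^2$ and all its derivatives are $O((1+|\omega|)^{-2(p-1)})$. Since $2\alpha+s<2(p-1)$, it follows for $|\beta|\le s$ that

$$
|\partial^\beta f_1(\omega)|\le C\sum_{\ell\ge0}2^{-(2\alpha+|\beta|)\ell}(1+2^{-\ell}|\omega|)^{-2(p-1)}\le C(1+|\omega|)^{-2\alpha-|\beta|}.
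$$

Choose $\tau$ so that $\tau^2f_1\le f/2$, and put $f_2=f-\tau^2f_1$. Then $f_2\asymp(1+|\omega|)^{-2\alpha}$, and $|\partial^\beta\sqrt{f_2}|\le C(1+|\omega|)^{-\alpha-|\beta|}$ for $|\beta|\le s$.

Take a standard smooth, radial, dyadic partition $\sum_{\ell\ge0}\chi_\ell^2=1$, given piecewise by elementary functions. Here $\chi_0$ is supported in $|\omega|\le2$, and $\chi_\ell$ in $2^{\ell-1}\le|\omega|\le2^{\ell+1}$ for $\ell\ge1$. Define

$$
\hat\phi_{\ell,*}(\omega)=2^{\alpha\ell}\bigl(\chi_\ell\sqrt{f_2}\bigr)(2^\ell\omega).
$$

These functions are real, even and supported in $|\omega|\le2$. Their derivatives up to order $s$ are bounded uniformly in $\ell$, which gives (3). Since the support lies in $(-\pi,\pi)^d$, Parseval's identity for Fourier series gives

$$
\sum_k\phi_{\ell,*}(z-k)\phi_{\ell,*}(z'-k)=(2\pi)^{-d}\int e^{\mathrm i\omega\cdot(z-z')}\hat\phi_{\ell,*}(\omega)^2\,d\omega .
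$$

Thus the terms of level $\ell$ with $j=*$ have spectral density $\chi_\ell^2f_2$. The total spectral density of (2) is $\tau^2f_1+f_2=f$.

It remains to evaluate the functions. For $j\ne*$, the value is a product of one-dimensional integrals of piecewise polynomials, which can be computed exactly in $O(\rho^2)$ operations.

For $j=*$, return $0$ if $|z|_\infty>\rho/2$. Otherwise, apply the trapezoidal rule with spacing $2\pi/\rho$ to the Fourier integral. It has $O(\rho^d)$ nodes. By Poisson summation, its error is $\sum_{k\ne0}\phi_{\ell,*}(z+\rho k)=O(\rho^{-s})$. On the support of the integrand, the terms of the series for $2^{2\alpha\ell}f_1(2^\ell\omega)$ decay geometrically away from the index $\ell$. So $O(\log\rho)$ terms suffice at each node. ∎

### Proof of Proposition 4

*The tree.* The *site tree* consists of all dyadic cubes in $[0,1)^d$ of level at most $\ell_*$, together with, for each $i$, the cubes of level at most $\ell_i$ that contain $x_i$. By (4),

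$$
\ell_i=\max\bigl(\ell_*,\log_2(1/\delta_i)\bigr)+O(1).
$$

Hence $\sum_i(\ell_i-\ell_*)=O(N_X)$, and both the tree and $\Lambda$ have size $O(N)$.

To build the tree, place the sites in the grid of level $\ell_*$ using floors. Then proceed level by level, retaining only the sites that violate (4). Each cube stores its number of retained sites and pointers to its parent, its children and the cubes at most $p$ steps away. A site can violate (4) only because of another retained site. So each site takes $O(1)$ operations at each level from $\ell_*$ to $\ell_i$. A preliminary run with $n$ in place of $N$ determines $N_X$ up to a constant factor, which allows us to choose $N$.

On a cube of level $\ell$, any combination of splines of level at most $\ell$ is a polynomial with $p^d$ coefficients. Passing these polynomials down the tree applies $\Psi$ in $O(1)$ operations per cube. The transposed procedure applies $\Psi^\top$.

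*The coefficients.* Let $w$ be the series (2) with two groups of terms $(\ell,k,0)$ deleted: those with $(\ell,k)\in\Lambda_s$, and those with $\ell=\ell_i$ and $x_i\in S_{\ell,k}$ for some $i$. By (3), the series converges absolutely at any fixed point, almost surely.

We use a standard quasi-interpolant (Lyche and Schumaker, 1975). There is a finitely supported sequence $(\vartheta_{k'})$ such that

$$
\mathcal Q_\ell w=\sum_k\Bigl(\sum_{k'}\vartheta_{k'}\,w(2^{-\ell}(k+k'))\Bigr)B_{\ell,k}
$$

reproduces polynomials of degree less than $p$. Put $\mathcal Q_{-1}=0$. Since the spline spaces are nested, we may define functionals $\mathcal L_\lambda$ by

$$
(\mathcal Q_\ell-\mathcal Q_{\ell-1})w=\sum_k(\mathcal L_{\ell,k}w)B_{\ell,k},\qquad \mathcal L_iw=(w-\mathcal Q_{\ell_i-1}w)(x_i).
$$

By telescoping, $\mathbf u=\Psi c$ with

$$
c_{\ell,k}=\tau\xi_{\ell,k,0}+2^{\nu\ell}\mathcal L_{\ell,k}w,\qquad c_i=\tau\sum_k\xi_{\ell_i,k,0}B_{\ell_i,k}(x_i)+2^{\nu\ell_i}\mathcal L_iw .
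$$

The first terms involve disjoint sets of deleted variables. They are therefore independent of each other and of $w$. Their standard deviations lie in $[\tau p^{-d/2},\tau]$, because the splines of one level sum to one and at most $p^d$ of them are nonzero at a point. This gives (5).

*Decay of $A$.* The estimates below are of the type used for wavelet compression (Cohen et al., 2001). Give the coordinate $i$ the level $\ell_i$. Attach each $\lambda$ of level $\ell$ to a cube $Q_\lambda$ of the site tree of the same level, which lies in $S_{\ell,k}$ or contains $x_i$, respectively. Each cube receives $O(1)$ coordinates.

The functional $\mathcal L_\lambda$ is a combination, with bounded weights, of values on a set $\mathcal P_\lambda$ of $O(1)$ points within $C2^{-\ell}$ of $Q_\lambda$. If $\ell\ge1$, it annihilates polynomials of degree less than $p$. For $\mu=(\ell',k,j)$, put

$$
r_{\lambda\mu}=\max\Bigl\{1+2^{\ell'}\operatorname{dist}(2^{-\ell'}k,\mathcal P_\lambda),\ 1+|j|,\ 2^{\ell-\ell'},\ 2^{\nu(\ell'-\ell)/q}\Bigr\}.
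$$

The entry $A_{\lambda\mu}$ is zero if $\mu$ was deleted. Otherwise it equals $2^{\nu(\ell-\ell')}\mathcal L_\lambda[\phi_{\ell',j}(2^{\ell'}\cdot-k)]$. For $\ell'\ge\ell$, we apply (3) directly. For $\ell'<\ell$, subtracting a Taylor polynomial of degree $s-1$ gains a factor $2^{-s(\ell-\ell')}$, and $s-\nu\ge q$. In both cases,

$$
|A_{\lambda\mu}|\le Cr_{\lambda\mu}^{-q}. \tag{14}
$$

For $\rho\ge2$, every row and every column has $O(\rho^{2d+1})$ entries with $r_{\lambda\mu}\le\rho$. Indeed, only $O(\log\rho)$ levels are possible. In a row, each level has $O(\rho^d)$ values of $k$ and $O(\rho^d)$ values of $j$. In a column, $Q_\lambda$ must lie within $C\rho^22^{-\ell}$ of $2^{-\ell'}k$, which leaves $O(\rho^{2d})$ cubes per level. The relevant cubes are found by moving up, across and down $O(\log\rho)$ levels of the tree. By Proposition 3, each such entry can be computed to within $C\rho^{\nu-s}\le C\rho^{-q}$ in $O(\rho^{d+2})$ operations.

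It follows that the rows and columns of $A$ are bounded in $\ell^1$. The Schur test gives $\|A\|\le C$, which proves (a). It also follows that any row or column can be approximated to within $C\rho^{2d+1-q}$ in $\ell^1$ at cost $O(\rho^{3d+3})$. Combining one truncated row with the corresponding truncated columns approximates a row of $AA^\top$ to the same order, at cost $O(\rho^{5d+4})$. This proves (b).

*Generating $\xi$.* Consider the infinite rooted tree in which each node has $\varpi=2^d+2$ children. Give its nodes independent standard exponential variables $X_v$ and uniform variables $U_v$. By the Box–Muller formula, the variables

$$
\xi_v=\sqrt{-2\log(1-e^{-X_v})}\,\cos(2\pi U_v)
$$

are independent standard Gaussian. Define

$$
X_v^*=\inf_{v'}\,(2\varpi)^{\operatorname{dist}(v,v')}X_{v'},
$$

where $v'$ ranges over the subtree rooted at $v$. This variable is exponential with rate $\sum_{r\ge0}2^{-r}=2$.

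Now $X_v^*$ is the minimum of $\varpi+1$ independent exponential variables: $X_v$, and $2\varpi X^*_{v'}$ for each child $v'$. Given the minimum, the variable that attains it is selected with probability proportional to its rate. The others exceed it by independent exponential variables with their own rates. Hence, given $X^*_v$, we can draw $X_v$ and the children's values $X^*_{v'}$ in $O(1)$ operations. Given these values, the children's subtrees are independent. So nodes can be generated from the root downward in any adaptive order.

Put $Y_v=2\log2+2\log^+(1/X_v^*)$, so that $P(Y_v>t)\le Ce^{-t/2}$. Since $1-e^{-x}\ge\min(x,1)/2$, every $v'$ in the subtree of $v$ satisfies

$$
\xi_{v'}^2\le Y_v+2\log(2\varpi)\operatorname{dist}(v,v'). \tag{15}
$$

Embed the indices $\mu$ in this tree as follows. The cubes of level $0$ in $\mathbb R^d$ form a path, starting at $[0,1)^d$ and ordered by distance from it. Below each dyadic cube we place its $2^d$ subcubes, and a path carrying its indices $j$ in order of increasing $|j|$.

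Initially we generate the cubes of the site tree and all cubes of the same level that touch them, at cost $O(N)$. For a cube $Q$ of the site tree, let $Y(Q)$ be the largest $Y_v$ among $Q$ and these neighbors. Define

$$
\Gamma(Q)=\max\{Y(Q),\ \Gamma(\text{parent of }Q)-1\},
$$

with $\Gamma=Y$ at the root. A union bound over the ancestors of $Q$ gives $P(\Gamma(Q)>t)\le Ce^{-t/2}$.

We claim that, for all $\lambda$ and $\mu$,

$$
\xi_\mu^2\le\Gamma(Q_\lambda)+Cr_{\lambda\mu}^d . \tag{16}
$$

The distance between $Q_\lambda$ and the cube of $\mu$ is at most $Cr_{\lambda\mu}2^{-\min(\ell,\ell')}$, and $|\ell-\ell'|\le Cr_{\lambda\mu}$. Let $\ell''\le\min(\ell,\ell')$ be the finest level at which their ancestors touch or coincide. Cubes of equal level that do not touch are at least one side length apart. Hence $\ell-\ell''$ and $\ell'-\ell''$ are $O(r_{\lambda\mu})$.

Let $v$ be the ancestor of level $\ell''$ of the cube of $\mu$. Then $v$ has already been generated, $Y_v\le\Gamma(Q_\lambda)+\ell-\ell''$, and $\operatorname{dist}(v,\mu)=O(r_{\lambda\mu}^d)$. So (15) gives (16). If there is no such level $\ell''$, the two cubes are at least distance $1$ apart. Then $\ell$ and $\ell'$ are $O(r_{\lambda\mu})$, and the same argument works with $v$ equal to the root. In both cases, $\xi_\mu$ can be reached and generated in $O(r_{\lambda\mu}^d)$ operations.

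Finally, truncate $(A\xi)_\lambda$ to the terms with $r_{\lambda\mu}\le\rho$, and use the approximate entries of $A$. By (14) and (16), the error is at most $C(1+\Gamma(Q_\lambda))\rho^{3d+1-q}$, and the cost is $O(\rho^{3d+3})$. This proves (c), with $\Gamma_\lambda=C(1+\Gamma(Q_\lambda))$. ∎

### Proof of Lemma 5

Given $L$, the fractional part $U'$ of $z/(2\varsigma L)+U$ is uniform, and $\mathcal W(z)-z=\varsigma L(1-2U')$. A coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$. So $L(1-2U')$ is distributed as a coordinate of a standard Gaussian vector.

A jump lies within $\varepsilon$ of $z$ only if $U'$ is within $\varepsilon/(2\varsigma L)$ of $0$ or $1$. This has probability at most $(\varepsilon/\varsigma)\,\mathbb EL^{-1}$, and $\mathbb EL^{-1}=\sqrt{2/\pi}<1$. ∎

### Proof of Proposition 6

(a) The set $S_{\ell,k}$ of a coarse pair contains a site $x_i$. If $\ell<\ell_*$, then $\ell<\ell_i$. If $\ell\ge\ell_*$, then $2^{2\nu\ell}\ge N^{2\gamma}$, so (7) forces a second site, and again $\ell<\ell_i$. Thus all coarse pairs are in $\Lambda_s$. Since $\sum_kn_{\ell,k}\le p^dN$, their number is at most

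$$
C\sum_{\ell\ge0}\min\bigl(2^{d\ell},N^{1+\gamma}2^{-2\nu\ell}\bigr)=O(J).
$$

The block of $F_{\rm f}$ formed by the splines of level $\ell$ has row sums at most $2^{-\nu\ell}$ and column sums at most $2^{-\nu\ell}n_{\ell,k}$. By the Schur test, its squared norm is at most $\min(N^{-\gamma},2^{-2\nu\ell}N)$. These bounds sum to $O(N^{-\gamma}\log N)$. The columns $1,\dots,n$ add at most $2^{-2\nu\ell_*}\le N^{-2\gamma}$.

(b) Call a dyadic cube of level $\ell$ in $[0,1)^d$ *covered* if it lies in $S_{\ell,k}$ for a coarse pair $(\ell,k)$. Since $S_{\ell,k}\subset S_{\ell-1,\lfloor k/2\rfloor}$, the parent of a covered cube is covered. The maximal uncovered cubes, which we call *cells*, partition $[0,1)^d$, and there are $O(J)$ of them. Every cell that contains a site belongs to the site tree.

On a cell, each coarse spline is a polynomial, because those of the same or a finer level vanish there. A cell of level $\ell$ lies in $S_{\ell,k}$ for a pair that is not coarse, so it contains at most $2^{2\nu\ell}N^{-\gamma}$ observed sites.

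By Carathéodory's theorem, the observed sites in a cell can be replaced by at most $(2p-1)^d$ of them, with positive weights $w_i$, without changing the sum of any polynomial of degree at most $2p-2$ in each variable. Adding one site at a time and eliminating one when necessary costs $O(1)$ per site. Let $H$ consist of the retained rows of $F_{\rm c}$, multiplied by $\sqrt{w_i}$. Then $H^\top H=F_{\rm c}^\top F_{\rm c}$. Coarse levels satisfy $2^{2\nu\ell}<N^{1+\gamma}$, so each row has $O(\log N)$ nonzero entries.

(c) Starting at level $0$, rewrite each coarse spline in terms of splines of the next level, and accumulate the coefficients. Suppose that a coarse spline of level $\ell$ produces a spline of level $\ell+1$.

- If the new spline is coarse, refine it in turn.
- If it is a fine element of $\Lambda_s$, keep it.
- If it is not in $\Lambda_s$, it is nonzero at no more than one site $x_i$, and then $\ell_i=\ell+1$. Assign its contribution to the coordinate $i$.

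This defines $R$. The refinement weights are nonnegative, and those leading to a given spline sum to at most one. So the accumulated coefficient of any $B_{\ell,k}$ is at most $\sum_{\ell'}2^{-\nu\ell'}\|c_{\rm c}\|_\infty$. Passing to the normalization of $\Psi$ multiplies it by $2^{\nu\ell}\le CN^{(1+\gamma)/2}$. ∎

### Proof of Proposition 7

Let $\mathcal X$ be the set of retained sites, and let $W=\operatorname{diag}(w_i)$. Define the kernels

$$
\mathcal K_\ell(x,x')=\sum_{\ell'\ge\ell}2^{-2\nu\ell'}\sum_kB_{\ell',k}(x)B_{\ell',k}(x').
$$

For $\mathcal Y\subseteq\mathcal X$, let $G_\ell(\mathcal Y)$ be the restriction of $\mathcal K_\ell+W^{-1}$ to $\mathcal Y$.

*Reduction to $G_0(\mathcal X)$.* Let $(\ell,k)$ be any pair that is not coarse. The total weight in $S_{\ell,k}$ is at most $C2^{2\nu\ell}N^{-\gamma}$. Indeed, cells of level at least $\ell$ that meet $S_{\ell,k}$ lie inside it, and contribute at most $n_{\ell,k}$. At each level $\ell'<\ell$, only $O(1)$ cells meet it, and each has weight at most $2^{2\nu\ell'}N^{-\gamma}$.

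As in Proposition 6(a), the splines that are not coarse thus contribute a matrix of norm $O(N^{-\gamma}\log N)$ to $W^{1/2}\mathcal K_0W^{1/2}$. Together with $\Sigma\asymp I$, this gives

$$
G\asymp I+HH^\top\asymp W^{1/2}G_0(\mathcal X)W^{1/2}. \tag{17}
$$

*Localization.* On every finite subset of $\mathbb R^d$, the Matérn covariance matrix satisfies

$$
\tau^2\mathcal K_0\preceq\mathbf C=\Psi\Sigma\Psi^\top\preceq C\,\Psi\Psi^\top\preceq Cp^d\,\mathcal K_0 .
$$

The first inequality follows from (2). The second uses Proposition 4(a), whose proof does not require the sites to lie in the unit cube. Identifying a vector $v$ with a signed measure on the sites, we obtain $v^\top\mathcal K_0v\asymp\|v\|_{H^{-\alpha}}^2$.

Let $\psi\ge0$ be smooth and supported in $(-1,2)^d$, with $\sum_k\psi(\cdot-k)=1$. The localization principle for Sobolev spaces (Triebel, 1992, Section 2.4.7) states that

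$$
\sum_k\|\psi(\cdot-k)v\|^2_{H^{-\alpha}}\asymp\|v\|_{H^{-\alpha}}^2 .
$$

We also have $\mathcal K_\ell(x,x')=2^{-2\nu\ell}\mathcal K_0(2^\ell x,2^\ell x')$. Hence every $v$ on $\mathcal Y$ is a sum of vectors $v_Q$, supported in the tripled cubes $3Q$ of level $\ell$, such that

$$
\sum_Qv_Q^\top G_\ell(\mathcal Y)v_Q\le C\,v^\top G_\ell(\mathcal Y)v .
$$

For the diagonal part $W^{-1}$, this uses $\sum_k\psi(\cdot-k)^2\le1$. The reverse inequality holds, up to a constant, for every decomposition with these supports, because $\mathcal K_\ell$ has range $O(2^{-\ell})$.

The additive Schwarz identity (Toselli and Widlund, 2005, Chapter 2) states that the minimum of the left side over all such decompositions is the quadratic form of $\bigl(\sum_QG_\ell(\mathcal Y\cap3Q)^{-1}\bigr)^{-1}$, where the summands are extended by zero. Therefore, uniformly in $\ell$ and $\mathcal Y$,

$$
G_\ell(\mathcal Y)^{-1}\asymp\sum_QG_\ell(\mathcal Y\cap3Q)^{-1}. \tag{18}
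$$

*The preconditioner.* Let $\Delta=\lceil q^{-1}\log_2N\rceil$. For $\mathcal Y$ contained in a tripled cube of level $\ell$, we construct $P_\ell(\mathcal Y)\asymp G_\ell(\mathcal Y)^{-1}$ recursively.

If $2^{2\nu\ell}\ge N$, then $\operatorname{tr}(W^{1/2}\mathcal K_\ell W^{1/2})\le C$, and we take the restriction of $W$. Otherwise, write $G_\ell(\mathcal Y)=\Phi\Phi^\top+G_{\ell+\Delta}(\mathcal Y)$, where $\Phi$ has $O(2^{d\Delta})$ columns. Summing over the cubes $Q$ of level $\ell+\Delta$, put

$$
S=\sum_QP_{\ell+\Delta}(\mathcal Y\cap3Q),\qquad P_\ell(\mathcal Y)=S-S\Phi(I+\Phi^\top S\Phi)^{-1}\Phi^\top S .
$$

Then $P_\ell(\mathcal Y)=(\Phi\Phi^\top+S^{-1})^{-1}$. By (18), each stage of the recursion loses only a constant factor. There are $O(q)$ stages, so $P_0(\mathcal X)\asymp G_0(\mathcal X)^{-1}$.

A point passes to $3^d$ subproblems at each stage, so the subproblems have total size $O(J)$. Build the matrices $S\Phi$ and factorize $I+\Phi^\top S\Phi$, starting from the finest stage. Each subproblem needs $O(2^{d\Delta})$ applications of its $S$ and one dense factorization of that order. Building or applying $P_0(\mathcal X)$ therefore costs $O(J2^{3d\Delta})=O(JN^\theta)$.

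*The solve.* By Proposition 4(b), we can replace the coarse block of $\Sigma$ by a symmetric matrix with $O(JN^\theta)$ nonzero entries, changing $G$ by at most $N^{-C_1-1}$ in norm. We have $I\preceq G\preceq CNI$. By (17), damped Richardson iteration with the preconditioner $W^{-1/2}P_0(\mathcal X)W^{-1/2}$ contracts by a constant factor in the energy norm. It reaches the required accuracy in $O(\log N)$ iterations, each of cost $O(JN^\theta)$. ∎

### Proof of Proposition 8

Since $M^{-1}\succeq F_{\rm c}^\top F_{\rm c}$ and $M\preceq\Sigma$, we have $\|F_{\rm c}M^{1/2}\|\le1$ and $\|F_{\rm f}M^{1/2}\|\le C\|F_{\rm f}\|$. Also,

$$
E=F_{\rm c}^\top F_{\rm f}+F_{\rm f}^\top F_{\rm c}+F_{\rm f}^\top F_{\rm f}.
$$

By Proposition 6(a), the symmetric matrix $\tilde T=M^{1/2}EM^{1/2}$ has norm at most $N^{-\gamma/3}\le1/3$, because $N$ is large. The bound on $T^t=M^{1/2}\tilde T^tM^{-1/2}$ follows from $\|M^{-1}\|\le CN$. Further, $V=M^{1/2}(I+\tilde T)^{-1}M^{1/2}\succeq3M/4$.

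Eliminating $c_t$ from (8) gives

$$
h_t=-Th_{t-1}+MF^\top y+(I-T)\eta_t . \tag{19}
$$

We have $\|FM^{1/2}\|\le C$ and $\mathbb E\|M^{-1/2}\eta_t\|^2=|\Lambda|/2$. So (19) gives $\mathbb E\|M^{-1/2}h_t\|^2=O(N)$, and therefore $\mathbb E\|y-Fc_t\|^2=O(N)$.

The distribution $\mathcal N(\bar c,V-M/2)$ is invariant under (19). For the mean, this is the identity $(I+T)\bar c=MF^\top y$. For the covariance, multiply by $M^{-1/2}$ and diagonalize $\tilde T$. For an eigenvalue $x$, the claim becomes

$$
\frac1{1+x}-\frac12=x^2\Bigl(\frac1{1+x}-\frac12\Bigr)+\frac{(1-x)^2}2,
$$

which holds because the left side equals $(1-x)/(2(1+x))$.

Starting (19) at $\bar h$ instead of $0$, with the same noise, gives the state $h_m+(-T)^m\bar h$ at time $m$. This state has the invariant distribution. Adding the independent vector $\eta_{m+1}$ gives (9). ∎
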